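\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\covol}{covol}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{The size of Lonely Runner spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cL(n)$ denote the set of all values taken by the maximum loneliness of $n$ runners, so that $1/2-\cL(n)$ is the $n$-th Lonely Runner spectrum. This set is known explicitly only for $n\leq 3$. For every $n\geq 3$, we find a sharp threshold for membership: a typical fraction at distance about $1/R$ from $1/2$, with denominator at most $R^\theta$, belongs to $\cL(n)$ if $\theta<3^{n-2}$ and does not if $\theta>3^{n-2}$. It follows that the $n$-th spectrum has Minkowski dimension $1-1/(2\cdot 3^{n-2})$.

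We also determine asymptotically how many runners are needed to realize a prescribed loneliness. Among the fractions with denominator at most $Q$ in a compact subinterval of $(0,1/2)$, a typical one needs $(1+o(1))\log_3\log Q$ runners and the hardest one needs $(1+o(1))\log_2\log Q$. Correspondingly, the gap in $\cL(n)$ above a point has length $\exp(-3^{n+o(n)})$ at almost every point and $\exp(-2^{n+o(n)})$ at every rational point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Lonely Runner Conjecture}
Write $\T:=\R/\Z$, and let $\|x\|$ be the distance from $x$ to the nearest integer. The \emph{maximum loneliness} of the nonzero integer speeds $v_1,\ldots,v_n$ is
$$\ML(v_1,\ldots,v_n):=\max_{t\in\R}\min_i\|tv_i\|.$$
The Lonely Runner Conjecture, due to Wills \cite{wills} and Cusick \cite{cusick}, predicts that this quantity is never smaller than $1/(n+1)$. Computer-assisted proofs now cover $n\leq 14$ (see \cite{ST} and the references in \cite{trak}), and the general case is open.

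It is useful to allow subtori of any dimension in place of the circle traced out by $(v_1,\ldots,v_n)$. For a subtorus $U\subseteq\T^n$, put
$$\ML(U):=\max_{y\in U}\min_i\|y_i\|,$$
and call $U$ \emph{proper} if $\ML(U)>0$. The $L^\infty$-distance from $U$ to $(1/2,\ldots,1/2)$ is $D(U)=1/2-\ML(U)$.

\subsection{Lonely Runner spectra}
Kravitz \cite{thesis} initiated the study of the set $\cL(n)$ of all values of $\ML(v_1,\ldots,v_n)$. More generally, the \emph{relative spectrum} $\cS_k(U)$ of Jain and Kravitz \cite{JK} consists of the numbers $D(T)$ for the $k$-dimensional proper subtori $T\subseteq U$. We abbreviate $\cS_k(\T^n)$ to $\cS_k(n)$, so that $\cL(n)=1/2-\cS_1(n)$. These are sets of rational numbers, and they satisfy the elementary inclusions
\begin{equation}\label{eq:inclusions}
\cS_1(n-k+1)\subseteq\cS_k(n)\subseteq\cS_1(n);
\end{equation}
see \cite{GK}. In particular, $\cL(n)$ grows with $n$, and it contains $\ML(U)$ for every proper subtorus $U\subseteq\T^n$.

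Giri and Kravitz \cite{GK} asked whether the whole of $\cL(n)$ can be described. They proved that it never accumulates at a point from above and that $\cS_1(n)$ has order type $\omega^{n-1}+1$. Jain and Kravitz \cite{JK} showed that when $U$ has dimension $2$, the set $\cS_1(U)-D(U)$ consists of the reciprocals of finitely many arithmetic progressions, up to finitely many exceptions. They raised the problem of understanding spectra in which the codimension $\dim U-k$ exceeds $1$. The spectrum $\cS_1(n)$ itself has codimension $n-1$.

\subsection{Main result}
Our main result describes $\cL(n)$ statistically for every $n$. At a given distance from $1/2$, the set $\cL(n)$ contains nearly all fractions up to a critical denominator and nearly none beyond it. Each additional runner cubes the critical denominator. Let
$$I_R:=\left[\frac12-\frac1R,\ \frac12-\frac1{2R}\right].$$

\begin{theorem}\label{thm:threshold}
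Fix a natural number $n\geq3$ and a real number $\theta>1$. As $R\to\infty$, the proportion of the fractions in $I_R$ with denominator at most $R^\theta$ that belong to $\cL(n)$ tends to $1$ if $\theta<3^{n-2}$, and it tends to $0$ if $\theta>3^{n-2}$.
\end{theorem}

The theorem and its proof determine the size of every spectrum $\cS_k(n)$. Recall that a bounded set of real numbers has \emph{Minkowski dimension} $d$ if its $\varepsilon$-neighborhood has measure $\varepsilon^{1-d+o(1)}$ as $\varepsilon\to0$.

\begin{corollary}\label{cor:size}
Let $1\leq k<n$, and set $c:=n-k$. Then $\cS_k(n)$ has $Q^{2-3^{1-c}+o(1)}$ elements with denominator at most $Q$, and its Minkowski dimension is
$$1-\frac1{2\cdot3^{c-1}}.$$
The same expressions are upper bounds for every relative spectrum $\cS_k(U)$ with $\dim U-k=c$.
\end{corollary}

For example, the spectra for $2,3,4,5$ speeds have dimensions $1/2,\,5/6,\,17/18,\,53/54$. Giri and Kravitz \cite[Problem 1.6]{GK} asked whether $\cS_k(n)$ depends only on $n-k$. Corollary~\ref{cor:size} shows that its growth exponent and its dimension do.

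\subsection{Comparison with previous work}
Trakulthongchai \cite{trak} extended the structure theorem of \cite{JK} to all relative spectra of codimension $1$, and he expressed each $\cS_k(n)\setminus\{0\}$ as a countable union of reciprocals of progressions. Yi, Gill, Kim, and Bu \cite{YGKB} found a closed formula for $\cL(3)$ and proved that $\cS_{n-2}(n)=\cS_1(3)$. For more than three speeds, the explicit results in the literature mostly concern values near or below $1/n$ for small $n$; see \cite{FS,JK,cordella,YGKB}. To our knowledge, neither quantity in Corollary~\ref{cor:size} was known for any $c\geq3$.

Our upper bounds for the size of a spectrum use the principle from \cite{GK} that a subtorus of large volume is dense in a larger subtorus. Effective versions of this principle, including one along a flag of subtori, appear in \cite{YGKB}. The main new work lies in the matching constructions.

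\subsection{Realizing a prescribed loneliness}
Our methods also apply when the value is kept away from $0$ and $1/2$ and the number of runners grows. For a fraction $L\in(0,1/2)$, let $\nu(L)$ be the least $n$ such that $L\in\cL(n)$.

\begin{theorem}\label{thm:number}
Let $I\subseteq(0,1/2)$ be a compact interval of positive length, and let $\mathcal{F}_Q$ be the set of fractions in $I$ with denominator at most $Q$. As $Q\to\infty$:
\begin{enumerate}[(a)]
\item The maximum of $\nu(L)$ over $L\in\mathcal{F}_Q$ is $(1+o(1))\log_2\log Q$.
\item All but $o(|\mathcal{F}_Q|)$ elements $L\in\mathcal{F}_Q$ satisfy $\nu(L)=(1+o(1))\log_3\log Q$.
\end{enumerate}
\end{theorem}

For real $L\in(0,1/2)$, the theorem of Giri and Kravitz says that the gap
$$g_n(L):=\inf\{L'-L: L'\in\cL(n),\ L'>L\}$$
is positive. We determine how quickly it shrinks.

\begin{theorem}\label{thm:gaps}
As $n\to\infty$:
\begin{enumerate}[(a)]
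\item Every $L\in(0,1/2)$ satisfies $g_n(L)\leq\exp(-2^{n+o(n)})$, with equality if $L$ is rational.
\item Almost every $L\in(0,1/2)$ satisfies $g_n(L)=\exp(-3^{n+o(n)})$.
\end{enumerate}
\end{theorem}

\subsection{Future directions}
Our results do not give an exact formula for $\cL(n)$, and they say nothing about its least element, which is the subject of the Lonely Runner Conjecture. It would be interesting to have a form of Theorem~\ref{thm:number} that is uniform as $L\to0$, since this would show how quickly the rigidity conjectured in \cite{FS} for values below $1/n$ disappears above $1/n$.

One could also ask for the Minkowski dimension of an arbitrary relative spectrum. Some relative spectra are finite \cite[Section 7]{JK}, so the upper bound in Corollary~\ref{cor:size} is not always attained.

\subsection{Organization of the paper}
Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:threshold} and Corollary~\ref{cor:size}. In Section~\ref{sec:confine} we show how to confine several runners near a given position. We use this to realize arbitrary values in Section~\ref{sec:arbitrary} and typical values in Section~\ref{sec:typical}. We deduce Theorems~\ref{thm:number} and~\ref{thm:gaps} in Section~\ref{sec:gaps}.

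Fractions are always in lowest terms. We identify a fraction with the primitive vector $P=(h,q)$, where $q>0$, and we write $\bar P:=h/q$ when we need to distinguish its value. We put $\det(P,P'):=hq'-h'q$. We often use the fact that distinct fractions with denominators at most $Q$ are at least $Q^{-2}$ apart.

\section{Proof of Theorem~\ref{thm:threshold}}\label{sec:main}

\subsection{Proof strategy}
Suppose that $\ML(T)=L$. Imposing the relations of $T$ one at a time gives a flag of subtori whose $\ML$-values decrease to $L$. A subtorus of volume $B$ has a value with denominator $O(B)$, and for typical $L$ this value is at distance at least about $B^{-2}$ from $L$. The next relation can move the value this far only if its length is $O(B^2)$, so the next volume is $O(B^3)$. This argument, given in Section~\ref{sec:flags}, proves the second half of the theorem.

For the first half we must attain this rate of growth at every step. A relation with nonnegative coefficients summing to $q$ and with value $h$ shows that some runner has position at most $h/q$. In Section~\ref{sec:ladders} we arrange such relations in a triangular system in which the value of each relation forces the value of the next. We can pass from a fraction $P$ to a fraction $P'$ in this way if $\det(P,P')$ is a product of two factors somewhat smaller than $q$. When $\bar P-\bar P'\approx q^{-2}$, the determinant is about $q'/q$, so $q'$ can be nearly $q^3$. In Section~\ref{sec:chains} we show that almost every fraction is the end of a chain of such steps.

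\subsection{Flags of subtori}\label{sec:flags}
We use Banaszczyk's transference theorem \cite{ban}: If the shortest nonzero vector of a lattice of rank $d$ has length $\mu$, then the dual lattice has covering radius at most $d/(2\mu)$.

\begin{lemma}\label{lem:flag}
Let $n\geq2$, let $T\subseteq U\subseteq\T^n$ be proper subtori, and set $c:=\dim U-\dim T$ and $L:=\ML(T)$. There are fractions $\ML(U)=L_0\geq L_1\geq\cdots\geq L_c=L$ and real numbers $B_0,\ldots,B_c$ such that each $L_j$ has denominator at most $B_j$ and
$$(L_j-L)B_{j+1}\leq nB_j\qquad(0\leq j<c).$$
The number $B_0$ depends only on $U$, and $B_0=n$ if $U=\T^n$.
\end{lemma}

\begin{proof}
Let $\Lambda_0\subseteq\Lambda\subseteq\Z^n$ be the lattices of characters vanishing on $U$ and on $T$. Given a primitive sublattice $\Lambda_j\subsetneq\Lambda$, let $\Gamma_j$ be the projection of $\Lambda$ orthogonally to $\Lambda_j$. Let $\mu_j$ be the length of a shortest nonzero vector of $\Gamma_j$, and obtain $\Lambda_{j+1}$ by adjoining a preimage of this vector to $\Lambda_j$. Then $\Lambda_{j+1}$ is primitive and $\covol(\Lambda_{j+1})=\mu_j\covol(\Lambda_j)$. Let $U_j$ be the subtorus on which $\Lambda_j$ vanishes, and put $L_j:=\ML(U_j)$ and $B_j:=n\covol(\Lambda_j)$.

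Each $x\in U_j$ defines a character of $\Lambda/\Lambda_j\cong\Gamma_j$. This character is the inner product with a vector $x'$ in the span of $\Gamma_j$, and $x'$ is determined modulo the dual of $\Gamma_j$. By transference we can take $x'$ of length at most $n/\mu_j$. Since $x-x'\in T$, we get $L_j-L\leq n/\mu_j=nB_j/B_{j+1}$.

It remains to bound the denominator of $L_j$, and we may assume that $L_j<1/2$. Let the rows of the matrix $A$ form a basis of $\Lambda_j$. For a suitable integer vector $b$, the number $L_j$ is the maximum of $\lambda$ on the polytope
$$\{(x,\lambda):\lambda\geq0,\ x\in[\lambda,1-\lambda]^n,\ Ax=b\}.$$
Take a maximizing vertex, and let $F$ be the set of indices with $\lambda<x_i<1-\lambda$. The equation $Ax=b$ says that $\sum_{i\in F}x_iA_i+\lambda s$ is a fixed integer vector, where the $A_i$ are the columns of $A$ and $s$ is a signed sum of the columns outside $F$. Since we are at a vertex, $s$ and the $A_i$ with $i\in F$ are linearly independent. Complete them to a basis using other columns of $A$. By Cramer's rule, the denominator of $\lambda$ divides the determinant of this basis. That determinant is a signed sum of at most $n$ maximal minors of $A$, each of size at most $\covol(\Lambda_j)$.
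\end{proof}

\begin{proposition}\label{prop:sparse}
Let $U$ be a proper subtorus, let $1\leq k<\dim U$, and set $c:=\dim U-k$ and $\Theta:=3^{c-1}$. For $R\geq1$ and $0<\varepsilon<1$, the $\varepsilon$-neighborhood of $(\cS_k(U)-D(U))\cap[1/(2R),1/R]$ has measure $O_U(R\varepsilon^{1/\Theta})$.
\end{proposition}

\begin{proof}
For a parameter $K>0$, define $A_1:=2nB_0R$ and $A_{j+1}:=nKA_j^3$. Then $KA_c^2\asymp_U(KR^2)^\Theta$. Choose $K$ so that $KA_c^2=1/\varepsilon$; the desired bound then reads $O_U(1/(KR))$. If $K<1$, it follows from the trivial bound $1/R+2\varepsilon$. So suppose that $K\geq1$.

Let $L=\ML(T)$ satisfy $1/(2R)\leq\ML(U)-L\leq1/R$, and apply Lemma~\ref{lem:flag}. We have $B_1\leq A_1$. Let $j\geq1$ be the first index with $L_j-L<1/(KA_j^2)$, which exists because $L_c=L$. By induction, $B_j\leq A_j$. Thus $L$ is within $1/(KA_j^2)$ of one of the $O(A_j^2/R)$ fractions in $[\ML(U)-1/R,\ML(U)]$ with denominator at most $A_j$. Since $\varepsilon\leq1/(KA_j^2)$, each $j$ contributes measure $O(1/(KR))$ to the neighborhood.
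\end{proof}

\subsection{Ladders of relations}\label{sec:ladders}
Fix a real number $L\in(0,1/2)$ and integers $N\geq c\geq1$. Consider integers $h_1,\ldots,h_c$ and rows $w_j=(w_{j,0},\ldots,w_{j,N})$ of nonnegative integers, for $1\leq j\leq c$. Assume that $w_{j,0}$ and $w_{j,j}$ are positive and that $w_{j,i}=0$ for $1\leq i<j$. Put
$$a_j:=w_{j,j},\qquad q_j:=\sum_iw_{j,i},\qquad e_j:=h_j-q_jL.$$
We call this data an \emph{$L$-ladder} if the following conditions hold.
\begin{enumerate}[(i)]
\item The entries of $w_c$ have greatest common divisor $1$. For each $j<c$, there is an integer $p_j$ coprime to $a_j$ such that $(w_{j+1},h_{j+1})\equiv p_j(w_j,h_j)\pmod{a_j}$.
\item If $j<c$ and $z\in[0,1-2L]^{N+1}$ satisfies $w_j\cdot z=e_j$, then $w_{j+1}\cdot z<a_j$.
\item For each $j$, we have $0\leq e_j/a_j\leq1-2L$ and $\sum_{j<i\leq c}w_{j,i}e_i/a_i\leq e_j$.
\end{enumerate}
The \emph{torus of the ladder} is the image in $\T^{N+1}$ of the subspace of $\R^{N+1}$ orthogonal to all of the $w_j$. Write $\one$ for the all-ones vector.

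\begin{lemma}\label{lem:ladder}
Let $U$ be the torus of an $L$-ladder.
\begin{enumerate}[(a)]
\item There is a point $L\one+z\in U$ with $0\leq z_i\leq e_i/a_i$ for $1\leq i\leq c$ and $z_i=0$ for all other $i$.
\item Suppose that $z\in[0,1-2L]^{N+1}$ and $L\one+z\in U$. Then $w_1\cdot z-e_1$ is an integer. If this integer is $0$, then $z_0\leq e_c/w_{c,0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $z_i:=0$ for $i=0$ and for $i>c$, and solve the equations $w_j\cdot z=e_j$ for $z_c,z_{c-1},\ldots,z_1$ in turn. Condition (iii) gives $0\leq z_j\leq e_j/a_j$. The vector $y:=L\one+z$ satisfies $w_j\cdot y=h_j$ for all $j$.

To prove that $y\in U$, it suffices to find an integer solution $\zeta$ of the same equations. The last equation has one because $w_c$ is primitive. Suppose that we have chosen $\zeta_0$ and all $\zeta_i$ with $i>j$ so that the equations after the $j$-th hold. By (i),
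$$p_j\Big(h_j-w_{j,0}\zeta_0-\sum_{i>j}w_{j,i}\zeta_i\Big)\equiv h_{j+1}-w_{j+1}\cdot\zeta=0\pmod{a_j}.$$
Since $p_j$ is invertible modulo $a_j$, the $j$-th equation has an integer solution $\zeta_j$. This proves (a). Applying (ii) to the point just constructed also shows that $0\leq e_{j+1}<a_j$.

For (b), the vector $L\one+z$ differs from an integer vector $\zeta'$ by a vector orthogonal to all of the $w_j$. Hence $w_j\cdot z-e_j=w_j\cdot\zeta'-h_j$ is an integer, and (i) gives
$$w_{j+1}\cdot z-e_{j+1}\equiv p_j(w_j\cdot z-e_j)\pmod{a_j}.$$
If $w_j\cdot z=e_j$, then both $w_{j+1}\cdot z$ and $e_{j+1}$ lie in $[0,a_j)$, so they are equal. By induction, $w_{c,0}z_0\leq w_c\cdot z=e_c$.
\end{proof}

The simplest way to force the first equation is to start from a fraction of the form $h/(2h+1)$.

\begin{lemma}\label{lem:odd}
If an $L$-ladder has $q_1=2h_1+1$, $e_1<1$, and $e_c=0$, then its torus $U$ satisfies $\ML(U)=L$.
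\end{lemma}

\begin{proof}
Lemma~\ref{lem:ladder}(a) gives $\ML(U)\geq L$. Let $y\in[L,1-L]^{N+1}$ represent a point of $U$. The integer $w_1\cdot y$ lies in $[h_1-e_1,h_1+1+e_1]$, so it is $h_1$ or $h_1+1$. After replacing $y$ by $\one-y$ if necessary, we may assume that it is $h_1$. Lemma~\ref{lem:ladder}(b) now gives $y_0=L$.
\end{proof}

For example, the rows $(4,4,1)$ and $(48,0,1)$, with $h_1=4$ and $h_2=20$, form a ladder for $L=20/49$. This shows that $\ML(1,11,48)=20/49$.

We will always build ladders from fractions $P_j=(h_j,q_j)$ with $a_j\mid\det(P_j,P_{j+1})$. Since both vectors are primitive, there is then an integer $p_j$ coprime to $a_j$ with $P_{j+1}\equiv p_jP_j\pmod{a_j}$. We choose the entries so that the $j$-th row sums to $q_j$. The congruence in column $0$ then follows from the congruences in the other columns.

\subsection{Chains of fractions}\label{sec:chains}
Fix $\beta\in(3/2,3)$ and $\alpha\in(1,\beta)$, and let $\kappa>0$ be sufficiently small in terms of them. Implied constants may depend on these parameters. For a large real number $Y$, put
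$$K:=Y^\kappa,\qquad\ell:=K/Y^2,\qquad X:=Y^{\beta/3}.$$
A \emph{$Y$-fraction} is a fraction with denominator in $[Y/128,Y]$. The \emph{$Y$-window} of a real number $L$ is the interval $[L+\ell,L+2\ell]$. Our first lemma is a standard consequence of Dirichlet's theorem.

\begin{lemma}\label{lem:windows}
Let $I$ be an interval with $|I|\geq Y^{-2/3}$. For all $L\in I$ outside a set of measure $O(|I|/K)$, the $Y$-window of $L$ contains at least $2^{-11}K$ distinct $Y$-fractions.
\end{lemma}

\begin{proof}
The intervals $|x-h/q|\leq1/(qY)$ with $q\leq Y$, which we call arcs, cover $\R$. Discard every $L$ within $2\ell$ of an arc with $q\leq32Y/K$. The measure discarded is
$$\ll\sum_{q\leq32Y/K}(q|I|+1)\Big(\frac1{qY}+\ell\Big)\ll\frac{|I|}K+\frac{\log Y}Y\ll\frac{|I|}K.$$
For each remaining $L$, the middle half of the window is covered by arcs that have $q>32Y/K$ and are centered in the window. At most $4\ell y^2+1$ of these have $y<q\leq2y$, and their total length is at most $8\ell y/Y+2/(yY)$. Sum over $y=Y/256,Y/512,\ldots$ with $y>16Y/K$. We find that the arcs with $q\leq Y/128$ have total length at most $\ell/16+\ell/4$. The other arcs therefore cover length at least $3\ell/16$, and each has length at most $256/Y^2$.
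\end{proof}

The next lemma supplies the divisors $a_j$.

\begin{lemma}\label{lem:divisors}
Let $W$ be an interval of length $\ell$, let $\mathcal P$ be a set of at least $2^{-12}K$ distinct $Y$-fractions in $W$, and put $Y':=Y^\beta$. Consider the fractions $P'$ within distance $3\ell$ of $W$ whose denominators are at most $Y'$. For all but $O(\ell Y'^2(\log Y)/K)$ of them, there is some $P\in\mathcal P$ such that $\det(P,P')$ is divisible by a prime in $[X,2X]$.
\end{lemma}

\begin{proof}
Put $M:=Y'/Y$. Since $\beta>3/2$ and $\kappa$ is small, we have $K<X$ and $K^2X\leq M$. Fix $P_1\in\mathcal P$, and extend it to a basis $P_1,P_0$ of $\Z^2$ whose second coordinates satisfy $0\leq q_0<q_1$. Write $P'=uP_1+vP_0$. The fractions under consideration satisfy
$$|v|=|\det(P_1,P')|\leq4KM\quad\text{and}\quad0<u+vq_0/q_1\leq128M.$$
This region is covered by $O(K)$ squares of side $M$, and $KM^2=\ell Y'^2$. So it suffices to show that a uniformly random integer point $(u,v)$ of one such square is exceptional with probability $O((\log Y)/K)$.

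For $P\in\mathcal P$, the function $\Delta_P(u,v):=\det(P,uP_1+vP_0)$ is a primitive linear form with coefficients $O(K)$. Let $F$ count the pairs $(P,a)$ in which $a\in[X,2X]$ is prime, $a\mid\Delta_P$, and $\Delta_P\neq0$. Put
$$\mu:=|\mathcal P|\sum_{\substack{a\in[X,2X]\\ a\text{ prime}}}\frac1a\gg\frac K{\log Y}.$$
Each pair is counted with probability $(1+O(X/M))/a$, so $\mathbb{E}F=(1+O(X/M))\mu$.

Now let $P\neq\tilde P$, and let $a,\tilde a\in[X,2X]$ be primes, possibly equal. The determinant of the forms $\Delta_P,\Delta_{\tilde P}$ is nonzero and has size at most $K<X$. Hence the conditions $a\mid\Delta_P$ and $\tilde a\mid\Delta_{\tilde P}$ define a lattice of index $a\tilde a$. At each nonzero point of this lattice, one of the two forms has size at least $X$, so the point has length $\gg X/K$. The lattice therefore has a basis of vectors of length $O(KX)$, and our random point lies in it with probability $(1+O(KX/M))/(a\tilde a)$.

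Finally, a nonzero value of $\Delta_P$ on the square is at most $X^{O(1)}$ in size, so it has $O(1)$ prime factors in $[X,2X]$. The terms with $P=\tilde P$ thus contribute $O(\mu)$ to $\mathbb{E}F^2$. Altogether $\mathbb{E}F^2\leq(1+O(KX/M))\mu^2+O(\mu)$, and Chebyshev's inequality gives
\[\mathbb{P}(F=0)\ll\frac1\mu+\frac{KX}M\ll\frac{\log Y}K.\qedhere\]
\end{proof}

We now iterate. Let $Y_1$ be large, and suppose that each $Y_{j+1}$ is either $Y_j^\beta$ (step $j$ is \emph{long}) or $Y_j^\alpha$ (step $j$ is \emph{short}), with step $1$ long. Write $K_j,\ell_j,X_j$ for the parameters attached to $Y_j$. Say that $P'$ \emph{follows} $P$ at step $j$ if $\ell_j/2\leq\bar P-\bar P'\leq3\ell_j$ and, in case the step is long, $\det(P,P')$ is divisible by a prime in $[X_j,2X_j]$.

Let $I\subseteq(0,1/2)$ be an interval with $|I|\geq1/Y_1$, and let $G_1$ be a set of $Y_1$-fractions. Define $G_{j+1}$ to be the set of $Y_{j+1}$-fractions that follow an element of $G_j$ at step $j$. Let $\Omega_j$ be the set of $L\in I$ whose $Y_j$-window contains at least $2^{-12}K_j$ elements of $G_j$.

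\begin{proposition}\label{prop:chains}
Suppose that $|I\setminus\Omega_1|\ll|I|Y_1^{-\kappa/2}$. Then:
\begin{enumerate}[(a)]
\item The set $I\setminus\bigcap_j\Omega_j$ has measure $O(|I|Y_1^{-\kappa/2})$.
\item Uniformly in $j$, all but $O(|I|Y_{j+1}^2Y_1^{-\kappa/2})$ of the fractions in $I$ with denominator at most $Y_{j+1}$ follow an element of $G_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal N_j$ be the set of fractions with denominator at most $Y_{j+1}$ that lie within $\ell_j/4$ of $\Omega_j$ and follow no element of $G_j$. This set is empty if step $j$ is short. If the step is long, cover $\Omega_j$ by $O(|I|/\ell_j)$ intervals of radius $\ell_j/4$ with centers in $\Omega_j$, and apply Lemma~\ref{lem:divisors} to the windows of the centers. This gives
$$|\mathcal N_j|\ll|I|Y_{j+1}^2(\log Y_j)/K_j.$$

Suppose that $L\in\Omega_j\setminus\Omega_{j+1}$ is not exceptional in Lemma~\ref{lem:windows} at scale $Y_{j+1}$. Then the $Y_{j+1}$-window of $L$ contains at least $2^{-12}K_{j+1}$ elements of $\mathcal N_j$. Each fraction lies in this window for a set of $L$ of measure $\ell_{j+1}$. Hence
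$$|\Omega_j\setminus\Omega_{j+1}|\ll\frac{|I|}{K_{j+1}}+\frac{|\mathcal N_j|\ell_{j+1}}{K_{j+1}}\ll\frac{|I|\log Y_j}{K_j},$$
and summing over $j$ gives (a).

An exception to (b) either belongs to $\mathcal N_j$ or is an endpoint of an interval of length $Y_{j+1}^{-2}/2$ inside $I\setminus\Omega_j$. These intervals have disjoint interiors, so (b) follows from (a) and the bound for $|\mathcal N_j|$.
\end{proof}

Suppose that $L\in\Omega_s$, or that $L$ is a fraction following an element of $G_s$. Working backwards, we find fractions $P_j=(h_j,q_j)\in G_j$ for $1\leq j\leq s$, each following the previous one, with $\ell_j/2\leq\bar P_j-L\leq4\ell_j$. We call this a \emph{chain of length $s$ for $L$}. It satisfies
\begin{equation}\label{eq:chain}
q_j\asymp Y_j\quad\text{and}\quad e_j=h_j-q_jL\asymp Y_j^{\kappa-1}.
\end{equation}
At a long step we then have
\begin{equation}\label{eq:three}
\frac{Y_{j+1}}{Y_j}e_j+\frac{X_{j+1}}{X_j}e_j\ll Y_j^{\beta-2+\kappa}+Y_j^{\beta^2/3-\beta/3-1+\kappa}=o(X_j),
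\end{equation}
because $\beta<3$ makes both $\beta-2$ and $\beta^2/3-\beta/3-1$ smaller than $\beta/3$.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Put $Q:=R^\theta$ and $\Theta:=3^{n-2}$. The interval $I_R$ contains
$$(3/\pi^2)|I_R|Q^2+O(Q\log Q)\asymp Q^2/R$$
fractions with denominator at most $Q$. Proposition~\ref{prop:sparse}, with $\varepsilon=Q^{-2}$, shows that $O(RQ^{2-2/\Theta})$ of them lie in $\cL(n)$. The proportion is $O(R^{2-2\theta/\Theta})$, which tends to $0$ if $\theta>\Theta$.

Next, suppose that $\theta<2$, and let $L=h/q\in I_R$ have $q\leq Q$. Let $q_1=2h_1+1$ be the least odd number with $h_1/q_1\geq L$. Then $q_1\asymp R$ and $0\leq e_1<1-2L$. Take the rows $(q_1-1,1,0)$ and $(q-1,0,1)$, with $h_2:=h$. Conditions (i) and (iii) are immediate, and (ii) holds for large $R$ because
$$\frac{qe_1}{q_1-1}+(1-2L)\ll R^{\theta-2}+R^{-1}.$$
Lemma~\ref{lem:odd} gives $L\in\cL(3)\subseteq\cL(n)$.

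Finally, suppose that $2\leq\theta<\Theta$. Put $s:=\lfloor\log_3\theta\rfloor+1\leq n-2$ and $\beta:=\theta^{1/s}\in[\sqrt3,3)$. Take $I:=I_R$ and $Y_1:=2R$, and make every step long, so that $Y_{s+1}=2^\theta Q$. Let $G_1$ consist of the $Y_1$-fractions of the form $h/(2h+1)$. In the windows of the points of $I_R$, consecutive such fractions are at most $16/Y_1^2$ apart, so $\Omega_1=I$. By Proposition~\ref{prop:chains}(b), a proportion $1-o(1)$ of our fractions follow an element of $G_s$. Let $L$ be one of these. Take the resulting chain $P_1,\ldots,P_s$, put $c:=s+1$, and let $P_c$ be $L$ itself.

For $j\leq s$, let $a_j\in[X_j,2X_j]$ be a prime dividing $\det(P_j,P_{j+1})$. We build a ladder with $N=c$, beginning with $w_c:=(q_c-1,0,\ldots,0,1)$. Given $w_{j+1}$, set $w_{j,j}:=a_j$, and for $j<i\leq c$ define $w_{j,i}$ by
\begin{equation}\label{eq:backward}
a_j\leq w_{j,i}<2a_j\quad\text{and}\quad p_jw_{j,i}\equiv w_{j+1,i}\pmod{a_j}.
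\end{equation}
The remainder of $q_j$ goes in column $0$, so $w_{j,0}\asymp Y_j$.

Condition (i) holds by construction. If $z\geq0$ and $w_j\cdot z=e_j$, then $z_0\ll e_j/Y_j$, and $z_i\ll e_j/X_j$ for $i>j$. Thus \eqref{eq:three} gives (ii). For (iii), we have $e_c=0$, and for $j\leq s$ we have $e_j/a_j\asymp Y_j^{\kappa-1-\beta/3}$. This last quantity is $o(1/R)$, and $e_i/a_i=o(e_j/a_j)$ whenever $i>j$, as required. Lemma~\ref{lem:odd} now gives $L\in\cL(c+1)\subseteq\cL(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Put $\Theta:=3^{c-1}$, and sum Proposition~\ref{prop:sparse} over the powers of two $R\leq\varepsilon^{-1/(2\Theta)}$. The rest of $\cS_k(U)$ lies in an interval of length $O(\varepsilon^{1/(2\Theta)})$. So the $\varepsilon$-neighborhood of $\cS_k(U)$ has measure $O_U(\varepsilon^{1/(2\Theta)})$. Taking $\varepsilon=Q^{-2}$ shows that $O_U(Q^{2-1/\Theta})$ elements have denominator at most $Q$.

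By \eqref{eq:inclusions}, it suffices to prove the lower bounds for $\cS_1(c+1)$. Passing to $\cL(c+1)$ changes denominators by a factor of at most $2$. For $c=1$, use $\cS_1(2)=\{0\}\cup\{1/(4s+2):s\geq1\}$ (see \cite{GK}). For $c\geq2$ and $1<\theta<\Theta$, Theorem~\ref{thm:threshold} with $R=Q^{1/\theta}$ gives $\gg Q^{2-1/\theta}$ elements with denominator at most $Q$. They are $Q^{-2}$-separated, so both lower bounds follow on letting $\theta\to\Theta$.
\end{proof}

\section{Confining several runners}\label{sec:confine}

When $L$ is fixed, Lemma~\ref{lem:odd} allows only boundedly many runners in the first relation. We will instead force the first equation with auxiliary runners. Their construction begins with the one-fast-runner examples of \cite{thesis} and continues along the Stern--Brocot tree. Given $L$, call a point of a torus \emph{safe} for a set of characters if $\|\chi\|\geq L$ at that point for every $\chi$ in the set.

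\begin{lemma}\label{lem:confine}
Let $1/(r+1)<L<1/r$ for an integer $r\geq2$, and let $k$ be the least natural number with $k/(kr+1)\geq L$. Let $M,d$ be natural numbers. Then there are fractions $P^\pm=(h^\pm,q^\pm)$ with
$$\bar P^-<L\leq\bar P^+,\qquad\det(P^+,P^-)=1,\qquad q^-+q^+>M,\qquad q^+\geq5,$$
such that $e:=h^+-q^+L<\min\{L,1-2L\}$ and the following holds. There is a set of at most $d(r+M+1)$ characters of $\T^d$ whose safe points are exactly
$$\pm[L,L+\eta]^d,\qquad\text{where }\eta:=e/(q^+-1).$$
If $M\geq kr+1$, then $P^+$ is the least fraction that is at least $L$ and has denominator at most $M$.
\end{lemma}

\begin{proof}
We first treat $d=1$. Note that $k\geq2$. Start with $P^+:=(k,kr+1)$ and $P^-:=(k-1,(k-1)r+1)$, so that $e<1-rL\leq\min\{L,1-2L\}$. We claim that the speeds $1,\ldots,r-1,kr$ have safe set $\pm[L,L+\eta]$.

Put $\rho:=1/r-L$, and let $t$ be safe for $1,\ldots,r-1$. Dirichlet's theorem gives $t=b/r+x$ with $b\in\Z$ and $|x|\leq1/(r(r+1))$. Here $b$ is coprime to $r$, since otherwise $t$ would be unsafe for a proper divisor of $r$. After negating $t$ if necessary, assume that $x\leq0$. The speed $u\in[1,r-1]$ with $ub\equiv1\pmod r$ forces $|x|\leq\rho/u$. Since $kr\rho=L+e<1-L$, the point $t$ is safe for $kr$ exactly when $|x|\geq L/(kr)$. As $e<L$, we have $L/(kr)>\rho/2$. So this requires $u=1$, and then $t\in[L,1/r-L/(kr)]=[L,L+\eta]$. Conversely, every point of $[L,1/r]$ is safe for $1,\ldots,r-1$. This proves the claim.

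As long as $q^-+q^+\leq M$, form the mediant $P^-+P^+$. If it is less than $L$, let it replace $P^-$. Otherwise let it replace $P^+$, and add the speed $v:=q^-+q^+-1$. We check that the description of the safe set persists in the second case. Put $f:=q^-L-h^->0$, so that $q^+f+q^-e=1$. The new value of $e$ is $e':=e-f\geq0$. At time $L+z$, the new runner has position $-L-e'+vz$. Since $e'\leq1-2L$, this time is safe for $0\leq vz\leq e'$ and unsafe for $e'<vz<e'+2L$. Moreover,
$$0<v\eta-e'=f+\frac{q^-e}{q^+-1}\leq\frac1{q^+-1}\leq\frac1{2r}<2L.$$
So the new safe set is $\pm[L,L+e'/v]$, as desired. The process stops within $M$ steps. If $M\geq kr+1$, then the final $P^\pm$ are consecutive among the fractions with denominator at most $M$.

For general $d$, apply these speeds to each of the coordinates $y_0,\ldots,y_{d-1}$. The speeds include an even number $2s\leq kr$, namely $2$ if $r\geq3$ and $2k$ if $r=2$. Add the characters $s(y_0+y_i)$ for $i\geq1$. If $y_0,y_i\in[L,L+\eta]$, then $s(y_0+y_i)$ is $2s$ times a point of this interval, so its distance from $0$ is at least $L$. If $y_0,-y_i\in[L,L+\eta]$, then $\|s(y_0+y_i)\|\leq s\eta\leq e<L$. Hence all of the signs must agree.
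\end{proof}

Say that $L\in(0,1/2)$ is \emph{$(n,\xi)$-trapped} if there is a subtorus $U\subseteq\T^n$ with the following property: Among the points $(y_0,\ldots,y_{n-1})\in U$ with all $\|y_i\|\geq L$, at least one has $\|y_0\|=L$, and all have $\|y_0\|\leq L+\xi$. Repeating a coordinate shows that this property persists when $n$ increases.

\begin{lemma}\label{lem:trapped}
If $L$ is $(n,\xi)$-trapped, then $\cL(n)$ meets $[L,L+\xi]$. If in addition $L=h/q$ with $q\xi<2L$, then $L\in\cL(n+1)$.
\end{lemma}

\begin{proof}
For the first claim, use $\ML(U)$. For the second, append the coordinate $(q-1)y_0$. When $y_0=\pm(L+z)$, its distance from $0$ is $\|L-(q-1)z\|$. This equals $L$ for $z=0$ and is less than $L$ for $0<z\leq\xi$. So the new subtorus has $\ML$-value $L$.
\end{proof}

\begin{lemma}\label{lem:combine}
Apply Lemma~\ref{lem:confine} with $d=m+2$. Suppose that an $L$-ladder with $N=c+m$ has its first row supported on columns $0,\ldots,m+1$ and satisfies
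\begin{equation}\label{eq:start}
e_1<1,\qquad q_1\eta<1+e_1,\qquad e_i/a_i\leq\eta\quad(1\leq i\leq c).
\end{equation}
Then $L$ is $(c+C,e_c/w_{c,0})$-trapped, where $C:=(m+2)(r+M+2)$.
\end{lemma}

\begin{proof}
To the torus of the ladder, append as new coordinates the characters of $(y_0,\ldots,y_{m+1})$ from Lemma~\ref{lem:confine}. The point in Lemma~\ref{lem:ladder}(a) remains safe, and it has $y_0=L$. Up to sign, every safe point comes from some $L\one+z$ with $z\in[0,1-2L]^{N+1}$ and $z_0,\ldots,z_{m+1}\leq\eta$. Then $|w_1\cdot z-e_1|<1$, and Lemma~\ref{lem:ladder}(b) gives $z_0\leq e_c/w_{c,0}$.
\end{proof}

\section{Realizing an arbitrary value}\label{sec:arbitrary}

A number just above a simple fraction has only poor rational approximations from above, so it has no chains of the kind in Section~\ref{sec:chains}. We can still nearly square the denominator at each step by building the ladder forwards.

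\begin{proposition}\label{prop:arbitrary}
Let $I\subseteq(0,1/2)$ be a compact interval, and let $1<\beta<2$. There is a constant $C$ such that, for every $c\geq1$, every $L\in I$ with $1/L\notin\Z$ is $(c+C,\exp(-\beta^c))$-trapped.
\end{proposition}

\begin{proof}
We may assume that $\beta=2-4\kappa$ with $0<\kappa<1/100$. Fix $m\geq2$ with $\beta^{-m}\leq\kappa$. Apply Lemma~\ref{lem:confine} with $d=m+2$ and with $M$ large in terms of $I,\kappa,m$. All $o(1)$ terms below tend to $0$ as $M\to\infty$, uniformly in $L$ and $j$. If $e=0$, then that lemma already traps $L$ with $\xi=0$. So assume that $\delta:=\bar P^+-L$ is positive. Note that $\delta\leq1/(q^-q^+)\leq1/M$ and $\delta\leq\eta\leq5\delta/4$.

\emph{The first row.} Let $b$ be the power of two in $(q^+/4,q^+/2]$. Put $P_1:=pP^++bP^-$, where $p$ is the least odd integer that makes $e_1$ positive. Then $P_1$ is primitive and $e_1\leq2e<1$. From $\det(P^+,P_1)=b$ we get
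\begin{equation}\label{eq:first}
q_1\delta=e_1+b/q^+\in(e_1+1/4,\ e_1+1/2].
\end{equation}
In particular, $q_1\geq M/4$. Set $w_{1,0}:=\lceil q_1/10\rceil$, set $w_{1,i}:=\lceil q_1^{1-\kappa}\rceil+i$ for $2\leq i\leq m+1$, and put the remainder of $q_1$ in column $1$. Then $w_1$ is primitive and $a_1\geq4q_1/5$. By \eqref{eq:first},
\begin{equation}\label{eq:first2}
q_1\eta\leq\tfrac54(e_1+\tfrac12)<1+e_1\quad\text{and}\quad e_1/a_1\leq\delta\leq\eta.
\end{equation}

\emph{The later rows.} Row $j$ will be supported on columns $0$ and $j,\ldots,j+m$. We will maintain the bounds
\begin{equation}\label{eq:induct}
0<e_j\leq q_j^\kappa,\qquad a_j\geq q_j^{1-\kappa},\qquad w_{j,0}\geq q_j/10.
\end{equation}
Given row $j$, put $b_j:=\lfloor q_j^{1-\kappa}\rfloor$, and choose $P^*\in\Z^2$ with $\det(P_j,P^*)=1$. Define
$$P_{j+1}:=p_jP_j+a_jb_jP^*,$$
where $p_j$ is the least integer coprime to $a_jb_j$ that makes $e_{j+1}$ positive. This vector is primitive. By inclusion--exclusion and the divisor bound, consecutive integers coprime to $a_jb_j\leq q_j^2$ differ by at most $q_j^{\kappa/2}$. Hence
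\begin{equation}\label{eq:step}
e_{j+1}\leq q_j^{\kappa/2}e_j\quad\text{and}\quad e_jq_{j+1}-e_{j+1}q_j=\det(P_j,P_{j+1})=a_jb_j.
\end{equation}
It follows that $q_{j+1}\geq a_jb_j/e_j\geq q_j^\beta$ and that $e_{j+1}\leq q_j^{3\kappa/2}\leq q_{j+1}^\kappa$.

For $j<i\leq j+m+1$, define $w_{j+1,i}$ by
$$w_{j+1,i}\equiv p_jw_{j,i}\pmod{a_j}\quad\text{and}\quad0<w_{j+1,i}-\frac{q_{j+1}}{q_j}w_{j,i}\leq a_j.$$
In particular, the new column $j+m+1$ receives the entry $a_j$. Put the remainder of $q_{j+1}$ in column $0$.

In each column $i\geq2$, the ratio $w_{j,i}/q_j$ increases with $j$ until $j=i$. It never exceeds $2q_1^{-\kappa}+\sum_jq_j^{1-\beta}=o(1)$, so $w_{j+1,0}\geq q_{j+1}/10$. For $i\leq m+1$, this monotonicity gives $a_i\geq q_iq_1^{-\kappa}$. For $i>m+1$, column $i$ has a positive entry in row $i-m$, so $a_i\geq q_i/q_{i-m}\geq q_i^{1-\beta^{-m}}$. Taking $i=j+1$ completes the verification of \eqref{eq:induct} for row $j+1$.

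\emph{The ladder conditions.} Stop after $c$ rows. The congruences in (i) hold by construction. A prime dividing every entry of $w_{j+1}$ divides $a_j$, and hence divides every entry of $w_j$. So all of the rows are primitive.

For (ii), suppose that $z\in[0,1-2L]^{N+1}$ and $w_j\cdot z=e_j$. Then
$$w_{j+1}\cdot z\leq10\frac{q_{j+1}}{q_j}e_j+a_j\sum_{i=j+1}^{j+m}z_i+a_j(1-2L).$$
By \eqref{eq:step}, the first term is $10(a_jb_j/q_j+e_{j+1})=o(a_j)$. In the second term we have $z_i\leq e_j/w_{j,i}$. This ratio decreases with $j$, because $e_j/q_j$ decreases and $w_{j,i}/q_j$ increases. In the row where column $i$ first appears, it is at most $q_1^{3\kappa-1}$. Thus $w_{j+1}\cdot z\leq(1-2L+o(1))a_j<a_j$.

For (iii), we have
$$\frac{e_{j+1}}{a_{j+1}}\leq e_jq_j^{\kappa/2-\beta(1-\kappa)}\leq\frac{e_j}{q_j}\leq\frac{e_j}{a_j}.$$
So $e_i/a_i\leq e_j/q_j$ for all $i>j$, which gives the required bound for the sum. Also, every $e_i/a_i$ is at most $e_1/a_1\leq\eta\leq1-2L$. Together with \eqref{eq:first2}, this verifies (iii) and \eqref{eq:start}.

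Lemma~\ref{lem:combine} now applies, and $e_c/w_{c,0}\leq10q_c^{\kappa-1}\leq\exp(-\beta^c)$.
\end{proof}

\section{Realizing a typical value}\label{sec:typical}

The ladder in the proof of Theorem~\ref{thm:threshold} has every runner in its first row. Confining all of them with Lemma~\ref{lem:confine} would multiply the number of runners by a large factor. We avoid this by dividing the ladder into blocks, each of which confines the runners needed by the next.

Fix a compact interval $I\subseteq(0,1/2)$ of positive length, numbers $2<\beta<3$ and $1<\alpha<3/\beta$, and an integer $m\geq2$. In the setting of Section~\ref{sec:chains}, make step $j$ short exactly when $m\mid j$. Let $G_1$ be the set of all $Y_1$-fractions. The hypothesis of Proposition~\ref{prop:chains} then holds by Lemma~\ref{lem:windows}. In this section, $o(1)$ terms tend to $0$ as $Y_1\to\infty$.

\begin{proposition}\label{prop:typical}
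For large $Y_1$, there is a union $E$ of $O(Y_1^2)$ intervals of total length $o(1)$ with the following property. If $m\mid c$ and $L\in I\setminus E$ has a chain of length $c$, then $L$ is $(c+O(Y_1),O(\ell_c))$-trapped.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:confine} with $d=m+2$ and $M:=\lfloor Y_1^{2/3}\rfloor$. The condition $M\geq kr+1$ holds unless $L$ is within $O(1/M)$ of the reciprocal of an integer. Put all such $L$ into $E$. Also put $L$ into $E$ if its distance to the least fraction that is at least $L$ and has denominator at most $M$ lies outside $[Y_1^{-3/2},Y_1^{-1}/4]$. This distance is too small on a set of measure $O(M^2Y_1^{-3/2})=o(1)$. It is too large on a set of measure $o(1)$, by Lemma~\ref{lem:windows} at scale $M$. For $L\notin E$, we have
\begin{equation}\label{eq:eta}
Y_1^{-3/2}\leq\eta\leq Y_1^{-1}/2.
\end{equation}

Let $P_1,\ldots,P_c$ be the chain. Put $a_j:=1$ if $m\mid j$. Otherwise let $a_j\in[X_j,2X_j]$ be a prime dividing $\det(P_j,P_{j+1})$. Divide the natural numbers into the blocks $\{1,\ldots,m\}$, $\{m+1,\ldots,2m\}$, and so on. Row $j$ will be supported on columns $0$ and $j,\ldots,j+m$, with $w_{j,j}=a_j$. For $j<i\leq j+m$, there are two cases.

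If $i$ and $j$ lie in the same block, define $w_{j,i}$ by \eqref{eq:backward}, working backwards from $w_{i,i}$. If $i$ lies in the next block, work forwards: Set $w_{1,m+1}:=1$, and for $j\geq2$ require that
$$1\leq w_{j,i}\leq a_{j-1}\quad\text{and}\quad w_{j,i}\equiv p_{j-1}w_{j-1,i}\pmod{a_{j-1}}.$$
All of these entries are $O(X_j)$, so the remainder of $q_j$ is $w_{j,0}\asymp Y_j$. The two rules meet only at steps with modulus $1$, and $a_c=1$. Hence (i) holds.

For (ii), suppose that $z\in[0,1-2L]^{N+1}$ and $w_j\cdot z=e_j$. Column $j+m+1$ contributes at most $a_j(1-2L)$ to $w_{j+1}\cdot z$, so it suffices to show that the other columns contribute $o(a_j)$. Suppose first that $m\nmid j$. Then \eqref{eq:three} handles column $0$ and the columns in the block of $j$. Each remaining column has $w_{j+1,i}\leq a_j$ and $z_i\leq e_j=o(1)$. Now suppose that $m\mid j$. Then $z_0\ll e_j/Y_j$, and $z_i\leq e_j$ for $j<i\leq j+m$. By \eqref{eq:chain}, these columns contribute
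$$\ll Y_j^{\alpha-2+\kappa}+Y_j^{\alpha\beta/3-1+\kappa}=o(1),$$
as required.

For (iii), we have $e_i/a_i\ll Y_i^{\kappa-1-\beta/3}$ if $m\nmid i$, and $e_i/a_i\ll Y_{i-1}^{\beta(\kappa-1)}$ if $m\mid i$. In both cases $e_i/a_i\leq Y_1^{-3/2}$, and for $j<i$ we have
$$e_i/a_i=o\big(Y_j^{\kappa-1-\beta/3}\big)=o(e_j/X_j).$$
This gives (iii). Together with \eqref{eq:eta}, it also gives \eqref{eq:start}. Lemma~\ref{lem:combine} applies, and $e_c/w_{c,0}\ll\ell_c$.
\end{proof}

\section{Gaps and the number of runners}\label{sec:gaps}

All of the remaining lower bounds come from the following consequence of Lemma~\ref{lem:flag}.

\begin{lemma}\label{lem:lower}
Let $n\geq2$ and $L\in\cL(n)$, and let $\tau,B\geq1$ and $0<\delta\leq1$. Suppose that every fraction $h/q\geq L$ with $q\leq B$ satisfies $h/q-L\geq\delta q^{-\tau}$. Then
$$\log B\leq(\tau+1)^n\log(n/\delta).$$
\end{lemma}

\begin{proof}
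Apply Lemma~\ref{lem:flag} with $U=\T^n$. The denominator of $L$ exceeds $B$, so there is a first index $j\leq n-1$ with $B_j>B$. For $i<j$, the hypothesis gives $L_i-L\geq\delta B_i^{-\tau}$, and hence $B_{i+1}\leq(n/\delta)B_i^{\tau+1}$. Since $B_0=n$, we obtain $B_j\leq(n/\delta)^{(\tau+1)^{j+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
We begin with the lower bounds. Suppose that $h/q-L\geq2\delta q^{-\tau}$ for all fractions $h/q>L$. If $L+g\in\cL(n)$ with $0<g\leq\delta$, then Lemma~\ref{lem:lower} applies to $L+g$ with $B=(\delta/g)^{1/\tau}$. Hence
$$\log(1/g_n(L))\ll_{\delta,\tau}(\tau+1)^n\log n.$$
For rational $L$ we can take $\tau=1$. For almost every $L$ we can take any $\tau>2$.

For the upper bound in (a), fix $1<\beta<2$, and apply Proposition~\ref{prop:arbitrary} to an irrational number in $(L,L+\exp(-\beta^c))$. Lemma~\ref{lem:trapped} gives $g_{c+C}(L)\leq2\exp(-\beta^c)$ for large $c$. Now let $\beta\to2$.

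For the upper bound in (b), use the setting of Section~\ref{sec:typical}. An irrational $L\in(\bigcap_j\Omega_j)\setminus E$ has chains of every length. Proposition~\ref{prop:typical} and Lemma~\ref{lem:trapped} give $g_{c+O(Y_1)}(L)\ll\ell_c\leq1/Y_c$ whenever $m\mid c$. Since $\log Y_c\geq\beta^{(1-1/m)c}$ for such $c$, we get
$$\liminf_{n\to\infty}\frac{\log\log(1/g_n(L))}n\geq\Big(1-\frac1m\Big)\log\beta.$$
By Proposition~\ref{prop:chains}(a), the measure of the excluded set tends to $0$ as $Y_1\to\infty$. So this inequality holds almost everywhere on $I$. Let $m\to\infty$ and $\beta\to3$ along a sequence, and exhaust $(0,1/2)$ by compact intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
For (a), the reciprocals of integers in $I$ need only boundedly many runners, because $\ML(1,\ldots,r)=1/(r+1)$. For every other $L\in\mathcal{F}_Q$ and each fixed $1<\beta<2$, Proposition~\ref{prop:arbitrary} and Lemma~\ref{lem:trapped} give $\nu(L)\leq\log_\beta\log Q+O(1)$.

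Conversely, fix a fraction $h_0/q_0$ in the interior of $I$. For large $Q$, the number $L:=h_0/q_0+1/(q_0\lfloor Q/q_0\rfloor)$ belongs to $\mathcal{F}_Q$, and $g_{\nu(L)}(h_0/q_0)\ll1/Q$. Theorem~\ref{thm:gaps}(a) gives $\nu(L)\geq(1-o(1))\log_2\log Q$.

For the upper bound in (b), use the setting of Section~\ref{sec:typical}, and fix a large number $Y_*$. For large $Q$, we can choose $Y_1\in[Y_*,Y_*^{3^m}]$ and a multiple $c$ of $m$ such that $Y_{c+1}=Q$. By Proposition~\ref{prop:chains}(b) and the description of $E$, all but an arbitrarily small proportion of the $L\in\mathcal{F}_Q$ lie outside $E$ and have a chain of length $c$, provided that $Y_*$ and then $Q$ are large enough. Step $c$ is short, so $Q\ell_c=Y_c^{\alpha-2+\kappa}$ tends to $0$. Proposition~\ref{prop:typical} and Lemma~\ref{lem:trapped} therefore give
$$\nu(L)\leq c+O_{Y_*}(1)\leq\frac{\log\log Q}{(1-1/m)\log\beta}+O_{Y_*}(1)$$
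for these $L$. The denominator can be made arbitrarily close to $\log3$.

For the lower bound in (b), fix $\tau>2$ and a small $\delta>0$. The number of $L\in\mathcal{F}_Q$ within $\delta q^{-\tau}$ of some fraction $h/q$ with $q\leq\sqrt Q$ is
$$\ll\sum_{q\leq\sqrt Q}q(\delta q^{-\tau}Q^2+1)\ll_\tau\delta Q^2+Q.$$
For every other $L\in\mathcal{F}_Q$, Lemma~\ref{lem:lower} with $B=\sqrt Q$ gives $\nu(L)\geq(1-o(1))\log_{\tau+1}\log Q$. Letting $\delta\to0$ and then $\tau\to2$ completes the proof.
\end{proof}

\end{document}
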